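\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\cs}{2^\omega}
\newcommand{\fs}{2^{<\omega}}
\newcommand{\uh}{\upharpoonright}
\newcommand{\es}{\epsilon}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\RS}{\mathscr{S}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\MLR}{\mathrm{MLR}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\WR}{\mathrm{W2R}}

\begin{document}

\title{Open covers and lowness\\via sums of martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
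\maketitle

\begin{abstract}
Bienvenu and Miller characterized lowness for Martin-L\"of, computable and Schnorr randomness, and for pairs of these notions, by the possibility of covering one kind of open set by another. They deduced that $\Low(\WR,\SR)=\Low(\MLR,\SR)$, which settled a question of Nies. Their argument is a forcing with open sets. It depends on three closure properties, each of which has to be established for each randomness notion.

We give a simpler proof, in which martingales replace open sets and sums replace unions. Its core is a short lemma that involves no computability and applies to any family of martingales closed under sums and shifts. One proposition then turns martingales into open covers. We obtain the covering theorem for all pairs of notions and all pairs of oracles, together with the results on lowness for tests and on weak $2$-randomness.
\end{abstract}

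\section{Introduction}

The rest of this section fixes notation, recalls the randomness notions, and states the theorem of Bienvenu and Miller~\cite{BM} along with its history. In Section~\ref{sec:mart} we attach a family of martingales to each randomness notion, and show how to pass from tests to martingales, from martingales to open covers, and from covers back to tests. Section~\ref{sec:main} contains the main lemma. The theorem is deduced in Section~\ref{ssec:low}. The two remaining subsections, which are not needed for its proof, record some further consequences.

\subsection{Basic notation}

Strings are elements of $\fs$, sequences are elements of $\cs$, and $\es$ is the empty string. The set of sequences extending $\sigma$ is $[\sigma]$. For $W\subseteq\fs$ we put $[W]=\bigcup_{\sigma\in W}[\sigma]$, and we let $W^n$ and $W^\omega$ consist of the concatenations of $n$ members and of infinitely many members of $W$. If $X=\sigma Y$, then $Y$ is a \emph{tail} of $X$. For $\mathcal{X}\subseteq\cs$, let $(\mathcal{X}\mid\sigma)=\{Y:\sigma Y\in\mathcal{X}\}$. Its uniform measure is written $\mu(\mathcal{X}\mid\sigma)$.

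A \emph{martingale} is a function $d:\fs\to[0,\infty)$ with $2d(\sigma)=d(\sigma0)+d(\sigma1)$ for all $\sigma$. An example is $\mu(\mathcal{X}\mid\cdot)$. The \emph{shift} of $d$ by $\sigma$ is the martingale $d_\sigma(\tau)=d(\sigma\tau)$. Since $\sum_{|\sigma|=k}d(\sigma)=2^kd(\es)$, we always have
\begin{equation}\label{eq:growth}
d(\sigma)\le 2^{|\sigma|}d(\es).
\end{equation}
For $q>0$, let $\Op(d,q)=\bigcup\{[\sigma]:d(\sigma)\ge q\}$. Ville's inequality states that
\[
\mu(\Op(d,q))\le d(\es)/q.
\]

A martingale $d$ is \emph{normed} if $d(\es)=1$, and \emph{exactly computable} if it is a computable function into the rationals. We use a standard fact that goes back to Schnorr~\cite{Schnorr}: if $d$ is a computable martingale and $\eta>0$ is rational, then $d<d'<d+\eta$ for some exactly computable martingale $d'$. (Take $d'(\es)$ within $\eta/4$ of $d(\es)+\eta/2$, and take $d'(\sigma0)-d'(\sigma)$ within $2^{-|\sigma|-3}\eta$ of $d(\sigma0)-d(\sigma)$.)

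\subsection{Randomness notions}

\begin{defn}
A sequence $(\mathcal{V}_n)_{n\in\N}$ of uniformly c.e.\ open sets is
\begin{itemize}
\item a \emph{$\WR$-test} if $\mu(\mathcal{V}_n)\to0$;
\item an \emph{$\MLR$-test} if $\mu(\mathcal{V}_n)\le2^{-n}$;
\item a \emph{$\CR$-test} if $\mathcal{V}_n=\Op(d,2^n)$ for a normed, exactly computable martingale $d$;
\item an \emph{$\SR$-test} if $\mu(\mathcal{V}_n)\le2^{-n}$ and $\mu(\mathcal{V}_n)$ is computable uniformly in $n$.
\end{itemize}
A set is \emph{$\RR$-null} if it is contained in $\bigcap_n\mathcal{V}_n$ for a single $\RR$-test. The class $\RR$ consists of the sequences that belong to no $\RR$-null set.
\end{defn}

These classes are, in order, the weakly $2$-random, Martin-L\"of random, computably random and Schnorr random sequences. The usual variations, such as asking that tests be nested or that Schnorr tests have measure exactly $2^{-n}$, give the same null sets. From now on $\RR$ and $\RS$ range over $\MLR$, $\CR$ and $\SR$. The covers of~\cite{BM} are generated by the following sets of strings.

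\begin{defn}
A prefix-free set $U\subseteq\fs$ is
\begin{itemize}
\item an \emph{$\MLR$-set} if it is c.e.\ and $\mu([U])<1$;
\item a \emph{$\CR$-set} if it is the set of minimal strings $\sigma$ with $d(\sigma)\ge q$, where $d$ is a normed, exactly computable martingale and $q>1$ is rational;
\item an \emph{$\SR$-set} if it is an $\MLR$-set and $\mu([U])$ is computable.
\end{itemize}
If $U$ is an $\RR$-set, we call $[U]$ an \emph{$\RR$-open set}.
\end{defn}

In~\cite{BM} these are called bounded c.e.\ open sets, winning open sets and bounded Schnorr open sets. No $\RR$-set contains $\es$. A superscript $A$ indicates relativization to the oracle $A$, and everything in Sections~\ref{sec:mart} and~\ref{sec:main} relativizes.

\subsection{Lowness notions: earlier work}

The class $\Low(\RR,\RS)$ consists of the oracles $A$ with $\RR\subseteq\RS^A$, and $\Low(\RR)$ is $\Low(\RR,\RR)$. These classes were first determined one at a time. Nies~\cite{Nies05} showed that $\Low(\MLR)$ and $\Low(\MLR,\CR)$ consist of the $K$-trivial sequences, and $\Low(\CR)$ of the computable ones. Building on Terwijn and Zambella~\cite{TZ}, Kjos-Hanssen, Nies and Stephan~\cite{KNS} identified $\Low(\SR)$ and $\Low(\CR,\SR)$ with computable traceability, and $\Low(\MLR,\SR)$ with c.e.\ traceability.

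Using ideas of Ku\v{c}era~\cite{Kucera}, Kjos-Hanssen~\cite{KH} described the relation $\MLR^B\subseteq\MLR^A$ by open covers; see~\cite{BS} for an exposition. Bienvenu and Miller extended this description to the other notions. The following statement collects their results.

\begin{thm}[Bienvenu and Miller {\cite[Section 4]{BM}}]\label{thm:main}
Let $\RR,\RS\in\{\MLR,\CR,\SR\}$ and $A,B\in\cs$. The following are equivalent:\\
(i) $\RR^B\subseteq\RS^A$.\\
(ii) Every $\RS^A$-open set is contained in an $\RR^B$-open set.\\
(iii) Every $\RS^A$-null set is $\RR^B$-null.\\
When $\RR=\MLR$, they are also equivalent to:\\
(iv) $\WR^B\subseteq\RS^A$.
\end{thm}

The proof in~\cite{BM} builds a random sequence by finite extensions while enlarging an open set. This requires the class of $\RR$-open sets to have three properties:
\begin{itemize}
\item[(P1)] a member conditioned on a string lies inside another member, unless it has full measure;
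\item[(P2)] a member can be enlarged so as to contain every cylinder that it fills up to a null set;
\item[(P3)] a member can absorb a level of any test while still not filling a given cylinder.
\end{itemize}
These are checked for each of the three notions. Three versions of Ku\v{c}era's theorem on tails are proved separately, and (iv) is reached through a partial relativization.

We keep the use of $W^\omega$ and of finite extensions from~\cite{Kucera,BM}, but we maintain a sum of martingales. Then (P1) and (P3) reduce to closure under shifts and sums, which can be read off the definitions. The construction does not use (P2), since the question of covering up to a null set never comes up. Instead, we convert a martingale into an open set once, at the end (Proposition~\ref{prop:cover}). The same conversion supplies the cover of the tails for all three notions together. Condition (iv) needs no additional argument.

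The ingredients are classical. Turning tests into martingales, and defeating countably many martingales by adding them up with small weights, go back to Schnorr~\cite{Schnorr}. Bedregal and Nies~\cite{BN} used such sums to study $\Low(\CR,\SR)$; see also~\cite{KNS}. A related construction, against a single martingale, is used by Greenberg, Miller and Nies~\cite{GMN} for a highness property. Our contribution is to run this diagonalization block by block, for all the notions at once, and so remove the closure arguments of~\cite{BM}.

\section{Testing randomness via martingales}\label{sec:mart}

\begin{defn}
A \emph{$\CR$-martingale} is a computable real-valued martingale. An \emph{$\MLR$-martingale} is a martingale of the form
\[
d(\sigma)=\sum_i\mu(\mathcal{C}_i\mid\sigma),
\]
where $(\mathcal{C}_i)_{i\in\N}$ is a computable sequence of clopen sets and $d(\es)<\infty$. It is an \emph{$\SR$-martingale} if $d(\es)$ is moreover computable.
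\end{defn}

The sequences $(\mathcal{C}_i)$ are just Solovay tests and, in the Schnorr case, the total Solovay tests of Downey and Griffiths~\cite{DG}.

\begin{rem}\label{rem:closure}
Each family is closed, uniformly, under sums and shifts. It also contains $\sum_k d_k$ whenever the $d_k$ are uniformly given members with $d_k(\es)\le2^{-k}$. Indeed, for $\MLR$ and $\SR$ one adds by merging the lists of clopen sets, and one shifts by replacing $\mathcal{C}_i$ with $(\mathcal{C}_i\mid\sigma)$. For $\CR$ and $\SR$, the required values are computable because \eqref{eq:growth} bounds the remainders of the series.
\end{rem}

Say that $d$ \emph{catches} a sequence $X$ if $d(X\uh j)\ge1$ for all large enough $j$. It catches a set if it catches each member.

\begin{prop}\label{prop:catch}
For every $\RR$-test $(\mathcal{V}_n)$ there are uniformly given $\RR$-martingales $m_n$ such that $m_n$ catches $\mathcal{V}_n$ and $m_n(\es)\le2^{-n}$. For a $\WR$-test the same holds with $\MLR$-martingales and $m_n(\es)\to0$.
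\end{prop}

\begin{proof}
If $\mathcal{V}_n=\Op(d,2^n)$ is a $\CR$-test, stop $d$ as soon as its value is at least $2^n$, and divide by $2^n$. In the other cases take $m_n=\mu(\mathcal{V}_n\mid\cdot)$. This has the required form, since a c.e.\ open set is uniformly a disjoint union of a computable sequence of (possibly empty) clopen sets.
\end{proof}

\begin{prop}\label{prop:cover}
If $d$ is an $\RR$-martingale and $d(\es)<1$, then $\Op(d,1)$ is contained in an $\RR$-open set.
\end{prop}

\begin{proof}
(MLR) Fix a rational $q$ with $d(\es)<q<1$. The set $\bigcup\{[\sigma]:d(\sigma)>q\}$ is c.e.\ open, and its measure is less than $1$ by Ville's inequality.

(CR) Take an exactly computable martingale $d'>d$ with $d'(\es)<1$. Then $\Op(d',1)$ is $\CR$-open, as witnessed by $d'/d'(\es)$ and $q=1/d'(\es)$.

(SR) Fix a positive rational $q_0<1$ with $d(\es)<q_0^2$, and put $q_k=2^{-k-1}(1-q_0)$ for $k\ge1$. Thus $\sum_kq_k<1$. As $d(\es)$ is computable, we can compute $0=i_0<i_1<\cdots$ with $\sum_{i\ge i_k}\mu(\mathcal{C}_i)<q_k^2$. Let
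\[
d_k=\sum_{i_k\le i<i_{k+1}}\mu(\mathcal{C}_i\mid\cdot)
\qquad\text{and}\qquad
\mathcal{V}=\bigcup_k\Op(d_k,q_k).
\]
If $d(\sigma)\ge1$, then $d_k(\sigma)\ge q_k$ for some $k$, so $\Op(d,1)\subseteq\mathcal{V}$. Each $d_k$ is rational-valued and stops betting after a computable number of bits. Hence $\Op(d_k,q_k)$ is a clopen set computable from $k$, and by Ville's inequality its measure is at most $q_k$. So $\mathcal{V}$ is c.e.\ open, and its measure is computable and less than $1$.
\end{proof}

The next result is Ku\v{c}era's~\cite{Kucera} for $\MLR$, and is from~\cite{BM} for $\CR$ and $\SR$. For the last two implications we follow their arguments.

\begin{thm}\label{thm:tails}
For $\mathcal{N}\subseteq\cs$, the following are equivalent:\\
(i) $\mathcal{N}$ is $\RR$-null.\\
(ii) Some $\RR$-open set contains all tails of all members of $\mathcal{N}$.\\
(iii) $\mathcal{N}\subseteq U^\omega$ for some $\RR$-set $U$.
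\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$. Take martingales $m_n$ catching $\mathcal{N}$ as in Proposition~\ref{prop:catch}, and put
\[
d(\tau)=\sum_k\sum_{|\sigma|=k}m_{2k+2}(\sigma\tau).
\]
At $\tau=\es$ the inner sum is $2^km_{2k+2}(\es)\le2^{-k-2}$. So $d$ is an $\RR$-martingale with $d(\es)\le1/2$. If $\sigma Y\in\mathcal{N}$, then the term indexed by $\sigma$ catches $Y$, so $Y\in\Op(d,1)$. Now apply Proposition~\ref{prop:cover}.

$(ii)\Rightarrow(iii)$. If every tail of $X$ is in $[U]$, we can repeatedly remove from $X$ a prefix that lies in $U$. Hence $X\in U^\omega$.

$(iii)\Rightarrow(i)$. For $\MLR$ and $\SR$, note that $\mu([U^n])=\mu([U])^n$. So for large enough $k$, the sets $[U^{kn}]$, $n\in\N$, form an $\RR$-test covering $U^\omega$.

For $\CR$, let $d$ and $q$ define $U$. Every string is uniquely of the form $\sigma_1\cdots\sigma_k\tau$, where each $\sigma_i$ is in $U$ and $\tau$ has no prefix in $U$. Put $D(\sigma_1\cdots\sigma_k\tau)=d(\sigma_1)\cdots d(\sigma_k)\,d(\tau)$. Since $d(\es)=1$, this is a normed, exactly computable martingale. It is at least $q^k$ on $U^k$, so $U^\omega\subseteq\bigcap_n\Op(D,2^n)$.
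\end{proof}

\section{The main lemma}\label{sec:main}

The idea is to build a member of $W^\omega$ one block at a time, keeping a growing sum of martingales below $1$. If we ever get stuck, the current sum wins on every block of $W$, and this is the martingale we want.

\begin{lem}\label{lem:main}
Let $\mathbf{D}$ be a family of martingales closed under sums and shifts. Let $\mathcal{N}_0,\mathcal{N}_1,\ldots$ be sets, each of which is caught by martingales $m\in\mathbf{D}$ with $m(\es)$ arbitrarily small. If $W$ is a set of nonempty strings and $W^\omega\subseteq\bigcup_e\mathcal{N}_e$, then some $d\in\mathbf{D}$ satisfies $d(\es)<1$ and $d(\tau)\ge1$ for all $\tau\in W$.
\end{lem}

\begin{proof}
Suppose not. Applying this to shifts, we see that whenever $d\in\mathbf{D}$ and $d(\sigma)<1$, there is a $\tau\in W$ with $d(\sigma\tau)<1$.

Start with $\sigma_0=\es$, and suppose that $(m_0+\cdots+m_{e-1})(\sigma_e)<1$, the empty sum being $0$. By \eqref{eq:growth}, we can choose $m_e\in\mathbf{D}$ catching $\mathcal{N}_e$ with $m_e(\es)$ so small that $(m_0+\cdots+m_e)(\sigma_e)<1$. Then choose $\tau\in W$ with $(m_0+\cdots+m_e)(\sigma_e\tau)<1$, and let $\sigma_{e+1}=\sigma_e\tau$.

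The limit $X$ of the $\sigma_e$ lies in $W^\omega$. But $m_e(\sigma_k)<1$ for all $k>e$, so $m_e$ does not catch $X$. Thus $X$ lies in no $\mathcal{N}_e$, a contradiction.
\end{proof}

\begin{cor}\label{cor:main}
Let $W$ be a set of nonempty strings. If $W^\omega\cap\RR=\emptyset$, then $[W]$ is contained in an $\RR$-open set. If $W^\omega\cap\WR=\emptyset$, then $[W]$ is contained in an $\MLR$-open set.
\end{cor}

\begin{proof}
Let $\mathbf{D}$ be the family of $\RR$-martingales, and let the $\mathcal{N}_e$ list the intersections of the countably many $\RR$-tests. For the second claim, use $\MLR$-martingales and $\WR$-tests. The lemma applies by Remark~\ref{rem:closure} and Proposition~\ref{prop:catch}. It gives $d\in\mathbf{D}$ with $d(\es)<1$ and $[W]\subseteq\Op(d,1)$, and Proposition~\ref{prop:cover} finishes the proof.
\end{proof}

\begin{rem}
The main lemma of~\cite{BM} is stated for an abstract class of open sets satisfying (P1)--(P3). Its proof is the analogous induction with $\mu(\mathcal{V}\mid\cdot)$ in place of the running sum: (P3) provides the next $\mathcal{V}$, and (P1) and (P2) provide the next block. Corollary~\ref{cor:main} and Section~\ref{ssec:partial} give every instance of that lemma used in~\cite{BM}, without verifying its hypotheses.
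\end{rem}

\section{Applications}

\subsection{Lowness notions}\label{ssec:low}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(i)\Rightarrow(ii)$ and $(iv)\Rightarrow(ii)$. Let $U$ be an $\RS^A$-set. By Theorem~\ref{thm:tails} relative to $A$, the set $U^\omega$ is disjoint from $\RS^A$. It is therefore disjoint from $\RR^B$ under (i), and from $\WR^B$ under (iv). In either case, Corollary~\ref{cor:main} relative to $B$ puts $[U]$ inside an $\RR^B$-open set.

$(ii)\Rightarrow(iii)$. Let $\mathcal{N}$ be $\RS^A$-null. By Theorem~\ref{thm:tails} relative to $A$, the tails of its members all lie in one $\RS^A$-open set, and hence in one $\RR^B$-open set. By the same theorem relative to $B$, the set $\mathcal{N}$ is $\RR^B$-null.

$(iii)\Rightarrow(i)$ is immediate. So is $(i)\Rightarrow(iv)$ when $\RR=\MLR$, because $\WR^B\subseteq\MLR^B$.
\end{proof}

With $B=\emptyset$, condition (ii) is the covering characterization of $\Low(\RR,\RS)$, and (iii) says that lowness for randomness coincides with lowness for tests. Condition (iv) gives the following.

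\begin{cor}\label{cor:w2r}
$\Low(\WR,\RS)=\Low(\MLR,\RS)$ for each $\RS\in\{\MLR,\CR,\SR\}$.
\end{cor}

The case $\RS=\SR$ is Bienvenu and Miller's answer to \cite[Problem~8.3.16]{Nies09}. The case $\MLR$ is due to Downey, Nies, Weber and Yu~\cite{DNWY}, and the case $\CR$ to Nies~\cite{Nies09}.

\subsection{Partial relativization and highness notions}\label{ssec:partial}

Lemma~\ref{lem:main} does not ask that the martingales catching $\mathcal{N}_e$ be found effectively. So in Corollary~\ref{cor:main} we may replace the $\WR$-tests by any countable family of sequences of c.e.\ open sets whose measures tend to $0$. This includes the partially relativized Martin-L\"of tests of~\cite{BM}, in which an oracle computes the indices of the levels. Corollary~\ref{cor:w2r} therefore holds for those randomness notions too.

Taking $A=\emptyset$ in Theorem~\ref{thm:main} gives the highness results. For example, suppose that $\CR^B\subseteq\MLR$, and apply (iii) to a universal Martin-L\"of test. We obtain a single $B$-computable martingale that is unbounded along every sequence outside $\MLR$. This result is due to Kastermans, Lempp and Miller (see~\cite{BM}).

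\subsection{A final application: $\Low(\MLR)=\Low(\MLR,\CR)$}

For completeness we derive this theorem of Nies~\cite{Nies05}. The argument is that of~\cite{BM}, with Solovay tests in place of summable functions; coding by independent sets is also used in~\cite{KMS}. We need Solovay's criterion (see~\cite{Nies09}): $X\notin\MLR$ if and only if there is a computable sequence of strings $(\rho_i)$ with $\sum_i2^{-|\rho_i|}<\infty$ and $X\in[\rho_i]$ for infinitely many $i$.

\begin{thm}
$\Low(\MLR)=\Low(\MLR,\CR)$.
\end{thm}

\begin{proof}
One inclusion holds because $\MLR^A\subseteq\CR^A$. For the other, let $A\in\Low(\MLR,\CR)$ and $X\notin\MLR^A$. Take an $A$-computable sequence $(\rho_i)$ as in Solovay's criterion. Dropping finitely many terms, assume that $\sum_i2^{-|\rho_i|}\le1/2$.

Computably partition $\N$ into intervals, with one interval of length $|\rho|$ for each pair $(i,\rho)$, $\rho\neq\es$. Let $\mathcal{Z}_{i,\rho}$ be the set of sequences that vanish on that interval. These sets are independent, and $\mu(\mathcal{Z}_{i,\rho})=2^{-|\rho|}$. Put
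\[
d(\sigma)=\frac12+\sum_i\Big(\mu(\mathcal{Z}_{i,\rho_i}\mid\sigma)-2^{-|\rho_i|}\Big)\ \ge\ \sum_i\mu(\mathcal{Z}_{i,\rho_i}\mid\sigma).
\]
In the first sum, only the intervals that begin before position $|\sigma|$ contribute. So $d$ is an $A$-computable martingale with $d(\es)=1/2$, and $\Op(d,1)$ contains every $\mathcal{Z}_{i,\rho_i}$. By Proposition~\ref{prop:cover} and Theorem~\ref{thm:main}, some $\MLR$-open set $\mathcal{V}$ contains them all.

The set $L=\{(i,\rho):\mathcal{Z}_{i,\rho}\subseteq\mathcal{V}\}$ is c.e.\ by compactness, and it contains every $(i,\rho_i)$. Since $\mu(\mathcal{V})<1$, the second Borel--Cantelli lemma gives $\sum_{(i,\rho)\in L}2^{-|\rho|}<\infty$. Solovay's criterion, applied to an enumeration of $L$, shows that $X\notin\MLR$.
\end{proof}

\end{document}
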